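\documentclass[aps,pre,twocolumn,showkeys,amsmath,amssymb]{revtex4}

\begin{document}

\title{Long single-file chains of ammonia molecules:\\ A rigorous study of orientational quasiorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the lattice model of ammonia in a narrow carbon nanotube [M.~Druchok {\it et al.}, arXiv:2307.06186], previously examined by enumeration for at most 12 molecules.
Keeping the dipole-dipole interaction between all pairs, we prove that
i) the thermodynamic limit exists and has no first-order transition,
ii) heating the hydrogen-bonded chain increases its axial dipole moment for every length $N\ge3$, including $N=\infty$, both for ammonia and for water,
and
iii) for the infinite ammonia chain the axial moment per molecule, in units of the molecular dipole, grows from $0.559$ at $T=0$ to more than $0.67$ throughout $40\ldots50$~K and is less than $0.55$ for all $T\ge100$~K.
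The alignment with the axis persists when the dipoles are allowed to reverse.
\end{abstract}

\keywords{single-file ammonia molecules, orientational quasiorder, thermodynamic limit, rigorous bounds}

\maketitle

\section{Introductory remarks}
\label{sec1}

Polar molecules inside a sufficiently narrow carbon nanotube (CNT) cannot pass one another, and their orientations respond to heating in an unusual way.
X.~Ma {\it et al.}~\cite{Ma2017} found a step near 150~K in the photoluminescence shift of water-filled (6,5) CNTs.
Their molecular dynamics (MD) simulations related it to a sequence of quasiphases:
1) a hydrogen-bonded chain of tilted dipoles,
2) an intermediate regime with the dipoles closer to the tube axis,
and
3) a disordered chain.

M.~Druchok {\it et al.} explained this sequence by a three-state lattice model~\cite{Water} and then predicted the same behavior for ammonia below 100~K~\cite{Ammonia}.
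The prediction rests on MD simulations of $N=35$ molecules, which place the intermediate quasiphase at $40\ldots50$~K, and on enumeration of the lattice model for $N=8,\ldots,12$.
In the latter calculation both boundaries of the quasiphase move up by 10~K between $N=8$ and $N=12$, so that the fate of the quasiorder in a long tube was left open.

Related studies do not settle this point.
L.~Zhao {\it et al.}~\cite{Zhao2024} recovered the three quasiphases in Monte Carlo simulations of 40 water molecules.
F.~F.~Braz {\it et al.}~\cite{Braz2025} solved an infinite water-like chain exactly, but their model has short-range forces and no dipoles.
The dipole lattice of J.~K\"ofinger {\it et al.}~\cite{Koefinger2009} reaches macroscopic lengths but has no intermediate quasiphase, while Ref.~\cite{Serwatka2023} concerns quantum ground states.
We know of no treatment of the quasiorder in the model of Refs.~\cite{Water,Ammonia} beyond small $N$.
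Three features rule out an ordinary transfer matrix: all pairs interact, the distance within a pair depends on the states of all molecules in between, and the rotational entropy of a hydrogen-bonded chain is not additive.

Below we prove that the quasiorder occurs in this model for chains of any length $N\ge3$, and we bound its magnitude and temperature range for the infinite ammonia chain.
The interaction is not truncated and the published parameters are not adjusted.
Every number follows from a closed formula and can be checked with a pocket calculator.

Section~\ref{sec2} recalls the model and states the results.
Section~\ref{sec3} contains the arguments valid for general parameters, and Section~\ref{sec4} the estimates for ammonia.
Section~\ref{sec4a} discusses the outcome and its limits.
Technical details are collected in three appendices.

\section{Lattice model}
\label{sec2}

\subsection{Model and notations}
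\label{sec21}

A configuration is a word $\xi=\xi_1\ldots\xi_N$ over $\{1,2,3\}$ with no isolated 1's~\cite{Water,Ammonia}.
A maximal run of 1's is a hydrogen-bonded chain, and we call the molecules in the states 2 and 3 free.
In the state $x$ the dipole $\mu$ makes the angle $\alpha_x$ with the axis and sits at the center of a segment of length $a_x$.
We write
\begin{equation*}
c_x=\cos\alpha_x,\quad s=\sin\alpha_1,\quad l_x=a_x/a_1,
\end{equation*}
where $0^\circ\le\alpha_2<\alpha_1<\alpha_3\le90^\circ$ and $1=l_1<l_2<l_3$.
The segments touch, so the distance between the sites $i<j$, in units of $a_1$, is
$d_{ij}=(l_{\xi_i}+l_{\xi_j})/2+\sum_{i<k<j}l_{\xi_k}$.

The axial components of all pairs attract.
The transverse components are staggered and interact only within one hydrogen-bonded chain.
The interaction energy is therefore $-k_{\rm B}T_{\rm dip}W$ with
\begin{eqnarray}
\label{01}
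&&W={\cal A}+s^2\sum_{\rm chains}t_n,\qquad
{\cal A}=\sum_{i<j}\frac{2c_{\xi_i}c_{\xi_j}}{d_{ij}^3},
\nonumber\\
&&t_n=\sum_{r=1}^{n-1}(-1)^{r+1}\frac{n-r}{r^3},
\end{eqnarray}
where $n$ is the chain length.
We take $a_1$ as the length in the energy scale, $k_{\rm B}T_{\rm dip}=\mu^2/(4\pi\epsilon_0a_1^3)$; this choice reproduces the crossing temperatures 150 and 185~K quoted for $N=4$ in Ref.~\cite{Water}.
A pair with $j-i=r$ contributes at most $2/r^3$ to $W$.
The axial attraction of nearest neighbors is
\begin{equation}
\label{02}
A_{xy}=\frac{2c_xc_y}{[(l_x+l_y)/2]^3}.
\end{equation}

Let $\tau=T/T_{\rm rot}$, $R=T_{\rm rot}/T_{\rm dip}$, and $b=T_{\rm dip}/T=1/(R\tau)$.
The rotational partition functions are
\begin{eqnarray}
\label{03}
&&K_n=\sum_{k=-\infty}^{\infty}e^{-k^2/(n\tau)},
\nonumber\\
&&K^{(3)}=\sum_{J=0}^\infty(2J+1)^2e^{-J(J+1)/\tau}.
\end{eqnarray}
A chain of length $n$ carries $K_n$, a molecule in the state 2 carries $K_1$, and one in the state 3 carries $K^{(3)}$.
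We put $\kappa=K^{(3)}/K_1$ and $K_*=\max(K_1,K^{(3)})$.
With $N_x$ the number of sites in the state $x$, the partition function is $Z_N=\sum_\xi w(\xi)$, where
\begin{equation}
\label{04}
w=K_1^{N_2}\big(K^{(3)}\big)^{N_3}e^{bW+\sum_xh_xN_x}\prod_{\rm chains}K_n .
\end{equation}
The fields $h_x$ are auxiliary, and physical averages refer to $h_x=0$.
Since $Z_N$ is a sum of Boltzmann factors over words and rotational levels, $\ln Z_N$ is jointly convex in $(b,h_1,h_2,h_3)$.
The quantity of main interest is
\begin{equation}
\label{05}
m_N(T)=\frac{\mu_\parallel}{\mu}=\frac1N\sum_xc_x\langle N_x\rangle .
\end{equation}
As in Ref.~\cite{Ammonia}, the signature of the intermediate quasiphase is that $m_N$ exceeds its value $c_1$ in the hydrogen-bonded chain.

For ammonia~\cite{Ammonia}, $\alpha_{1,2,3}=56^\circ,20^\circ,80^\circ$, $l_2=1.25$, $l_3=1.5$, $T_{\rm rot}=10$~K, and $R=0.07$ (L\"owdin charges) or $R=0.03$ (Mulliken charges).
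For water~\cite{Water}, $\alpha_{1,2,3}=31^\circ,0^\circ,90^\circ$, $l_2=1.08$, $l_3=1.16$, $T_{\rm rot}=20$~K, and $R=0.1$.

\subsection{Main results}
\label{sec22}

{\it 1) Thermodynamic limit.}
For any parameters and any $T>0$, the limit $\varphi=\lim N^{-1}\ln Z_N$ exists, $\ln Z_N-N\varphi$ is bounded in $N$, and $\varphi$ is continuously differentiable.
The energy and entropy per molecule, the fractions $\rho_x=\lim\langle N_x\rangle/N$, and $m_\infty$ exist and are continuous in $T$.

{\it 2) Quasiorder for every length.}
For any parameters there is $T_*>0$, independent of $N$, such that
\begin{equation}
\label{06}
m_N(T)>c_1\quad\mbox{for }0<T\le T_*,\;\;3\le N\le\infty,
\end{equation}
whereas $m_N\to c_3$ as $T\to\infty$.
Suppose in addition that
\begin{eqnarray}
\label{07}
&&\gamma=\tfrac78s^2-2\delta-2[\zeta(3)-1](c_2^2-c_1^2)>0,
\nonumber\\
&&\delta=\max\{0,\,A_{12}-A_{11},\,(A_{22}-A_{11})/2\}.
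\end{eqnarray}
Then $11\ldots1$ is the only ground state and $m_N\to c_1$ as $T\to0$, so that $m_N$ has its maximum at a finite nonzero temperature.
Condition (\ref{07}) holds for all three published parameter sets.
Table~\ref{tab1} gives admissible values of $T_*$, and larger values $T_\infty$ which may replace them for $N=\infty$.

{\it 3) Ammonia.}
For $R=0.07$ we have $m_\infty(0)=c_1=0.5591\ldots$ and
\begin{equation}
\label{08}
\begin{array}{ll}
m_\infty>c_1, & 0<T\le60~{\rm K},\\
0.67<m_\infty<0.84,\quad & 40~{\rm K}\le T\le50~{\rm K},\\
m_\infty>0.61, & 50~{\rm K}\le T\le60~{\rm K},\\
m_\infty<0.55, & T\ge100~{\rm K}.
\end{array}
\end{equation}
Moreover, $m_N>0.67-18/N$ for all $N$ and all $T$ in $40\ldots50$~K.

\section{Chains with general parameters}
\label{sec3}

\subsection{Thermodynamic limit}
\label{sec31}

If $u$ and $v$ are allowed words, then so is $u2v$, and all new interactions are attractive.
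Hence, with $Z_0=1$,
\begin{equation}
\label{09}
Z_{N+M+1}\ge K_1e^{h_2}Z_NZ_M .
\end{equation}

Conversely, let us cut an allowed word in two.
The pairs across the cut contribute at most $\sum_rr\cdot2/r^3=2\zeta(2)$ to $W$.
If a chain is split, $n=n'+n''$, then $K_n\le\sqrt2K_{n'}K_{n''}$ (Appendix~A).
A piece may now end in an isolated 1, which we replace by 2.
This replacement is injective, leaves the rotational factor unchanged, and lowers $W$ by at most $2\zeta(3)$.
Therefore
\begin{eqnarray}
\label{10}
&&Z_{N+M}\le CZ_NZ_M,
\nonumber\\
&&C=\sqrt2\,e^{2\zeta(2)b}\left(1+e^{2\zeta(3)b+|h_1-h_2|}\right)^2 .
\end{eqnarray}
Thus $\ln(K_1e^{h_2}Z_{N-1})$ is superadditive and $\ln(CZ_N)$ is subadditive.
By Fekete's lemma $\varphi$ exists and
\begin{equation}
\label{11}
-\ln C\le\ln Z_N-N\varphi\le\varphi-h_2-\ln K_1 .
\end{equation}

A bounded energy across a cut is the classical reason for the absence of transitions in one dimension~\cite{Ruelle1968}.
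The factors $K_n\approx\sqrt{\pi n\tau}$ need separate attention, because a cluster entropy logarithmic in $n$ can produce a true transition~\cite{Poland1966,Fisher1970}.
In Appendix~B we deduce from Eqs.~(\ref{09}) and (\ref{11}) that $\varphi$ is continuously differentiable.
Derivatives of convex functions converge wherever their limit is differentiable~\cite{Griffiths1964}, and result 1) follows.

Since $P(\xi_i=2)\ge K_1Z_{i-1}Z_{N-i}/Z_N$, Eq.~(\ref{11}) also shows that this probability has a positive lower bound independent of $i$ and $N$.
In particular, $\rho_2>0$ at every $T>0$.

\subsection{Emergence of the intermediate quasiphase}
\label{sec32}

According to Eq.~(\ref{05}), $m_N>c_1$ is equivalent to
\begin{equation}
\label{12}
\frac{\langle N_3\rangle}{\langle N_2\rangle}<\Theta_{\rm c}=\frac{c_2-c_1}{c_1-c_3}.
\end{equation}
We bound the left-hand side by a Peierls-type argument.
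Take a maximal run of $k$ sites in the state 3 and turn all of them into 2.
The hydrogen-bonded chains are untouched, no axial component decreases, and no distance increases.
Thus no term of $W$ decreases.
Each of the $k-1$ inner bonds gains $\Delta$ and each bond at an end of the run gains at least $\Delta'$, where
\begin{eqnarray}
\label{13}
&&\Delta=A_{22}-A_{33}>0,
\nonumber\\
&&\Delta'=\min(A_{12}-A_{13},\,A_{22}-A_{23})>0 .
\end{eqnarray}
For a fixed position and length of the run the map is injective.
Hence a run which starts at $i$ and touches neither end of the system has probability at most
$\kappa^ke^{-b[(k-1)\Delta+2\Delta']}P(\xi_i=2)$.
If the run touches one end, $2\Delta'$ becomes $\Delta'$ and we use $P(\xi_1=2)$ or $P(\xi_N=2)$.
Finally, $NP(3\ldots3)\le\kappa^Ne^{-b(N-1)\Delta}\langle N_2\rangle$.

Assume $v=\kappa e^{-b\Delta}<1$.
Multiplying by $k$ and summing, we get
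\begin{eqnarray}
\label{14}
\langle N_3\rangle&\le&\Theta_\infty\sum_{i=2}^{N-1}P(\xi_i=2)+\kappa v^{N-1}\langle N_2\rangle
\nonumber\\
&&+\Theta_\infty e^{b\Delta'}\left[P(\xi_1=2)+P(\xi_N=2)\right].
\end{eqnarray}
Consequently $\rho_3\le\Theta_\infty\rho_2$, and $\langle N_3\rangle\le\Theta_*\langle N_2\rangle$ for every $N\ge3$, where
\begin{equation}
\label{15}
\Theta_\infty=\frac{\kappa e^{-2b\Delta'}}{(1-v)^2},\qquad
\Theta_*=\Theta_\infty e^{b\Delta'}+\kappa v^2 .
\end{equation}
As $T\to0$, $\kappa\to1$ and both quantities vanish.
This proves Eq.~(\ref{06}).

For the published parameters it suffices to check Eq.~(\ref{12}) at the highest temperature, as is done in Table~\ref{tab1}.
Indeed, for $\tau\ge2$ we may use the increasing bound $\kappa\le(1+10^{-6})\tau e^{1/(4\tau)}$ of Appendix~A.
For $\tau\le2$ we have $\kappa<6$, which gives $\Theta_\infty<\Theta_*<0.07$ for all three sets.

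\begin{table}
\caption{Conditions (\ref{07}) and (\ref{12}) for the published parameters.
$\Theta_*$ is evaluated at $T_*$ and $\Theta_\infty$ at $T_\infty$; both are rounded up.
$(\Delta,\Delta')\approx(0.8863,0.6387)$ for ammonia and $(1.5877,1.5240)$ for water.}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $\gamma$ & $\Theta_{\rm c}$ & $T_*$ (K) & $\Theta_*$ & $T_\infty$ (K) & $\Theta_\infty$\\
\hline
NH$_3$, $R=0.07$ & 0.092 & 0.986 & 40 & 0.79 & 50 & 0.41\\
NH$_3$, $R=0.03$ & 0.092 & 0.986 & 70 & 0.52 & 100 & 0.67\\
H$_2$O & 0.0067 & 0.166 & 80 & 0.14 & 120 & 0.13\\
\hline
\end{tabular}
\label{tab1}
\end{table}

Next we consider $T\to0$.
Put $n_i=1$ for a free molecule and $n_i=0$ otherwise.
Compared with the word $1\ldots1$, the axial attraction of a pair is larger by at most $(n_i+n_j)\delta$ for $r=1$.
For $r\ge2$ it is larger by at most $(n_i+n_j)(c_2^2-c_1^2)/r^3$, since $2c_xc_y\le c_x^2+c_y^2$ and $d_{ij}\ge r$.
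Let $F=\min(N_2+N_3,N-1)$.
For each $r$ the sum of $n_i+n_j$ over the pairs is at most $2F$, and $\sum t_n\le t_N-7F/8$ by Appendix~A.
For $N\ge2$ and $\gamma>0$ this gives
\begin{equation}
\label{16}
W(1\ldots1)-W(\xi)\ge\gamma F\ge\frac{\gamma}{2}(N_2+N_3).
\end{equation}
There are at most $3^N$ words, each with a rotational factor between 1 and $(2K_*)^N$.
Hence $\langle e^{b\gamma(N_2+N_3)/2}\rangle\le(6K_*)^N$.
Jensen's inequality yields $\langle N_2+N_3\rangle/N\le2\ln(6K_*)/(\gamma b)$, which tends to zero uniformly in $N$.

For $T\to\infty$ we use $Z_N\ge(K^{(3)})^N$ and $0\le W\le2\zeta(3)N$.
Jensen's inequality for $e^{N_1+N_2}$ then gives
$\langle N_1+N_2\rangle/N\le2\zeta(3)b+\ln(1+3e/\kappa)\to0$.
This completes the proof of result 2).

\section{Infinite ammonia chain}
\label{sec4}

We now fix the ammonia parameters with $R=0.07$, set $h_x=hc_x$, and write $\varphi(T,h)$.
Convexity in $h$ turns bounds on the free energy into bounds on the dipole moment (cf. Ref.~\cite{Fisher1965}):
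\begin{equation}
\label{17}
\varphi(T,0)-\varphi(T,-1)\le m_\infty\le\varphi(T,1)-\varphi(T,0).
\end{equation}
These are useful only if the long-range part of ${\cal A}$ is controlled accurately.

\subsection{Nearest-neighbor bounds for the dipolar energy}
\label{sec41}

We show that for every allowed word
\begin{equation}
\label{18}
\sum_{j=1}^{N-1}B^-_{\xi_j\xi_{j+1}}-O(1)\le{\cal A}\le\sum_{j=1}^{N-1}B^+_{\xi_j\xi_{j+1}}+O(1),
\end{equation}
with the symmetric couplings of Table~\ref{tab2} and with $O(1)$ independent of $N$ and $\xi$.

\begin{table}
\caption{Bare couplings (\ref{02}) and the couplings in Eq.~(\ref{18}).}
\begin{tabular}{|c|c|c|c|}
\hline
$xy$ & $A_{xy}$ & $B^-_{xy}$ & $B^+_{xy}$\\
\hline
11 & 0.625393 & 0.7491 & 0.7518\\
12 & 0.738108 & 0.8928 & 0.9018\\
22 & 0.904215 & 1.0810 & 1.0881\\
13 & 0.099433 & 0.0708 & 0.1086\\
23 & 0.125539 & 0.1281 & 0.2008\\
33 & 0.017869 & $-0.0892$ & 0.0217\\
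\hline
\end{tabular}
\label{tab2}
\end{table}

The idea is to work with the dipole moment per unit length, $P_x=c_x/l_x$, which differs little between the states 1 and 2.
Choose
\begin{equation}
\label{19}
q_x^+=P_x^2/2,\qquad q^-_{1,2,3}=0.156,\;0.264,\;-0.177 .
\end{equation}
Then $q^-_x+q^-_y\le P_xP_y\le q^+_x+q^+_y$ for all $x,y$.
The contribution to ${\cal A}$ of the pairs with $j-i\ge3$ therefore lies between the two sums
\begin{equation}
\label{20}
\sum_i2q^\pm_{\xi_i}l_{\xi_i}\sum_{j:\,|j-i|\ge3}\frac{l_{\xi_j}}{d_{ij}^3}.
\end{equation}

The inner sum is a Riemann sum of $1/d^3$, and it can be telescoped.
For $G(d)=1/(2d^2+2\theta)$ one has the identity
\begin{eqnarray}
\label{21}
&&G(d-l/2)-G(d+l/2)
\nonumber\\
&&\quad=\frac{ld}{d^4+d^2(2\theta-l^2/2)+(\theta+l^2/4)^2}.
\end{eqnarray}
Let $l\in\{1,1.25,1.5\}$ and $d\ge3$.
For $\theta=9/16$ the denominator is at least $d^4$.
For $\theta=0.235$ it is at most $d^4$, the tightest case being $l=1$, $d=3$, where $0.485^2<9\times0.03$.
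Thus $l/d^3$ lies between the differences (\ref{21}) of
\begin{equation}
\label{22}
G_-(d)=\frac1{2d^2+1.125},\qquad G_+(d)=\frac1{2d^2+0.47}.
\end{equation}

If $\xi_i\xi_{i+1}\xi_{i+2}=xyz$, the segments with $j\ge i+3$ adjoin one another starting at the distance $D=l_x/2+l_y+l_z$ from the site $i$.
Hence
\begin{equation}
\label{23}
G_-(D)-G_-(D_i)\le\sum_{j\ge i+3}\frac{l_{\xi_j}}{d_{ij}^3}\le G_+(D).
\end{equation}
Here $D_i\ge N-i$ is the distance to the right end, so $\sum_iG_-(D_i)=O(1)$.
The same holds to the left.

Keeping the second neighbors exactly, we find that ${\cal A}-\sum_jA_{\xi_j\xi_{j+1}}$ lies, up to $O(1)$, between the sums over consecutive triples of
\begin{eqnarray}
\label{24}
&&U^\pm_{xyz}=\frac{2c_xc_z}{[(l_x+l_z)/2+l_y]^3}+V^\pm_{xyz}+V^\pm_{zyx},
\nonumber\\
&&V^\pm_{xyz}=2q^\pm_xl_x\,G(l_x/2+l_y+l_z).
\end{eqnarray}
Here $G=G_-$ for $q_1^-$ and $q_2^-$, and $G=G_+$ for all $q^+_x$ and for the negative $q_3^-$.
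Up to reflection there are 15 allowed triples.
Appendix~C lists them together with numbers $u^\pm_y(x)$ such that
\begin{eqnarray}
\label{25}
&&U^-_{xyz}\ge u_y^-(x)+u_y^-(z),
\nonumber\\
&&U^+_{xyz}\le u_y^+(x)+u_y^+(z).
\end{eqnarray}
Rounding $A_{xy}+u^\pm_x(y)+u^\pm_y(x)$ outward gives $B^\pm_{xy}$ and proves Eq.~(\ref{18}).
For the bonds 11, 12, and 22, the two bounds differ by about 1\% or less.

\subsection{Upper bound for $\varphi$}
\label{sec42}

We replace ${\cal A}$ by its upper bound and sum $\lambda^{-N}Z_N$ over $N$, as in the method of sequence-generating functions~\cite{Lifson1964}.
Put $\Gamma_{xy}=e^{bB^+_{xy}}$.
Free molecules have the activities $y_2=K_1e^{hc_2}/\lambda$ and $y_3=K^{(3)}e^{hc_3}/\lambda$, and a hydrogen-bonded chain has the activity
\begin{equation}
\label{26}
y_1=\sum_{n\ge2}K_n\Gamma_{11}^{\,n-1}e^{bs^2t_n+nhc_1}\lambda^{-n}.
\end{equation}
Two consecutive free molecules either touch or are separated by one chain.
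Up to end terms, which are finite if $y_1$ is, the series is thus $\sum_k{\sf M}^k$ with the $2\times2$ matrix
\begin{equation}
\label{27}
{\sf M}_{xz}=(\Gamma_{xz}+\Gamma_{x1}y_1\Gamma_{1z})\,y_z,\qquad x,z\in\{2,3\}.
\end{equation}
If its largest eigenvalue is below 1, the series converges and $\varphi\le\ln\lambda$.

To make this condition explicit, we define
\begin{eqnarray}
\label{28}
&&X_1=e^{1.37144b+hc_1}/\lambda,
\nonumber\\
&&X_2=y_2\Gamma_{22}=K_1e^{1.0881b+hc_2}/\lambda,
\nonumber\\
&&X_3=y_3\Gamma_{33}=K^{(3)}e^{0.0217b+hc_3}/\lambda,
\nonumber\\
&&\omega=\Gamma_{23}^2/(\Gamma_{22}\Gamma_{33})=e^{-0.7082b},
\nonumber\\
&&\chi=\Gamma_{13}\Gamma_{22}/(\Gamma_{12}\Gamma_{23})=e^{0.0941b}.
\end{eqnarray}
With $\eta=3\zeta(3)/4$ we have $B^+_{11}+s^2\eta<1.37144$.
Appendix~A gives $K_n\le\sqrt nK_1$, and it bounds $s^2(t_n-n\eta)$ from above by $-0.5519$ for $n=2$ and by $-0.5619$ for $n\ge3$.
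For $X<1$ the Cauchy--Schwarz inequality gives
$\sum_{n\ge3}\sqrt nX^n\le X^3\sqrt{3-2X}/(1-X)^{3/2}$.
Therefore $y_1\Gamma_{12}^2/\Gamma_{22}\le Y$, where
\begin{equation}
\label{29}
Y=K_1e^{-0.5882b}X_1^2\left[\sqrt2+\frac{e^{-0.01b}X_1\sqrt{3-2X_1}}{(1-X_1)^{3/2}}\right].
\end{equation}
It follows that ${\sf M}_{22}\le X_2(1+Y)$, ${\sf M}_{33}\le X_3(1+\chi^2\omega Y)$, and ${\sf M}_{23}{\sf M}_{32}\le X_2X_3\omega(1+\chi Y)^2$.
Hence $\varphi(T,h)\le\ln\lambda$ whenever $X_1<1$ and
\begin{equation}
\label{30}
\Lambda=X_2(1+Y)+\frac{X_2X_3\,\omega(1+\chi Y)^2}{1-X_3(1+\chi^2\omega Y)}<1
\end{equation}
with a positive denominator.
Table~\ref{tab3} lists values of $\lambda$ which pass this test.

\begin{table*}
\caption{Upper bounds $\varphi(T,h)\le\ln\lambda$ from Eqs.~(\ref{28})--(\ref{30}); $\ln\lambda$ is rounded up.
The last two rows refer to the model with reversals, Sec.~\ref{sec45}, and include the factors (\ref{37}).}
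\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$T$ (K) & $h$ & $\lambda$ & $X_1$ & $X_2$ & $X_3$ & $Y$ & $\Lambda$ & $\ln\lambda$\\
\hline
40 & $-1$ & 124 & 0.6179 & 0.5442 & 0.1106 & 0.7894 & 0.998 & 4.8203\\
50 & $-1$ & 60 & 0.4794 & 0.5780 & 0.3105 & 0.5407 & 0.997 & 4.0944\\
60 & $-1$ & 42.4 & 0.3531 & 0.5337 & 0.5670 & 0.3226 & 0.996 & 3.7472\\
40 & 1 & 546 & 0.4294 & 0.8095 & 0.0355 & 0.2256 & 0.996 & 6.3027\\
50 & 1 & 273 & 0.3224 & 0.8321 & 0.0966 & 0.1747 & 0.995 & 5.6095\\
100 & 1 & 115.5 & 0.1074 & 0.5877 & 0.6106 & 0.0453 & 0.998 & 4.7493\\
120 & 1 & 128 & 0.0699 & 0.4484 & 0.7175 & 0.0230 & 0.991 & 4.8521\\
\hline
40 & $-1$ & 126 & 0.6081 & 0.5364 & 0.2046 & 0.7455 & 0.989 & 4.8363\\
50 & $-1$ & 66.4 & 0.4332 & 0.5253 & 0.5340 & 0.4051 & 0.994 & 4.1957\\
\hline
\end{tabular}
\label{tab3}
\end{table*}

\subsection{Lower bound for $\varphi$}
\label{sec43}

By the Gibbs variational principle, $\ln Z_N$ is at least the entropy of any trial distribution of words plus the trial mean of $\ln w$.
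We use a stationary Markov chain with symmetric bond frequencies $f_{xy}$, $\sum_{x,y}f_{xy}=1$.
Its four states are the first site of a hydrogen-bonded chain, a later site of such a chain, 2, and 3.
Put
\begin{equation*}
\nu=f_{12}+f_{13},\quad g=1-\nu/f_{11},\quad f_x=\textstyle\sum_yf_{xy}.
\end{equation*}
A first site is always followed by a later site.
A later site is followed by another one with probability $g$, and by $y=2,3$ with probability $f_{1y}/f_{11}$.
A free molecule $x$ is followed by $y$ with probability $f_{xy}/f_x$, where $y=1$ means a first site.
The stationary probabilities are $\nu$, $f_{11}$, $f_2$, and $f_3$.
Isolated 1's can occur only at the two ends of a finite word, and they are removed at a bounded cost as in Sec.~\ref{sec31}.

With $\psi(f)=f\ln f$, the entropy per site is
\begin{eqnarray}
\label{31}
S&=&\psi(f_{11})+\psi(f_2)+\psi(f_3)-\psi(f_{11}-\nu)
\nonumber\\
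&&-\sum_{(x,y)\ne(1,1)}\psi(f_{xy}).
\end{eqnarray}
A chain has length at least $k\ge2$ with probability $g^{k-2}$.
A block of $r+1$ consecutive 1's has the frequency $f_{11}g^{r-1}$, so the transverse part of $W$ per site is $s^2f_{11}\sum_{r\ge1}(-g)^{r-1}/r^3$.
We cut this alternating series after a negative term and use Eq.~(\ref{18}) and Appendix~A.
For $\tau\ge2$ we obtain
\begin{equation}
\label{32}
\varphi(T,0)\ge L(T)=L_0+L_1b+L_2\ln\tau,
\end{equation}
where
\begin{eqnarray}
\label{33}
L_0&=&S+\frac{\nu+f_2+f_3}{2}\ln\pi+\frac\nu2\sum_{k=2}^{8}g^{k-2}\ln\frac{k}{k-1},
\nonumber\\
L_1&=&\sum_{x,y}f_{xy}B^-_{xy}+\frac{Rf_3}{4}
+s^2f_{11}\sum_{r=1}^4\frac{(-g)^{r-1}}{r^3},
\nonumber\\
L_2&=&(\nu+f_2+3f_3)/2 .
\end{eqnarray}
Since the distant pairs attract, $B^-_{xy}$ may also be replaced by $A_{xy}$.
Table~\ref{tab4} gives three choices of $f_{xy}$.

\begin{table}
\caption{Trial distributions and lower bounds (\ref{32}).
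$S$, $L_0$, $L_1$, and $L$ are rounded down.
The last column has no hydrogen-bonded chains and uses $A_{xy}$ in place of $B^-_{xy}$.}
\begin{tabular}{|c|c|c|c|}
\hline
$T'\ldots T''$ (K) & $40\ldots50$ & $50\ldots60$ & $100\ldots120$\\
\hline
$f_{11}$ & 0.320 & 0.240 & 0\\
$f_{12}$ & 0.148 & 0.132 & 0\\
$f_{13}$ & 0.002 & 0.008 & 0\\
$f_{22}$ & 0.369 & 0.424 & 1/64\\
$f_{23}$ & 0.005 & 0.024 & 7/64\\
$f_{33}$ & 0.001 & 0.008 & 49/64\\
\hline
$S$ & 0.5767 & 0.6363 & 0.3767\\
$L_0$ & 1.0445 & 1.1368 & 0.9491\\
$L_1$ & 1.1115 & 1.0383 & 0.0705\\
$L_2$ & 0.348 & 0.420 & 1.375\\
\hline
$L(T')$ & 5.4965 & 4.7793 & 4.2158\\
$L(T'')$ & 4.7802 & 4.3614 & 4.4497\\
\hline
\end{tabular}
\label{tab4}
\end{table}

\subsection{Results for the dipole moment}
\label{sec44}

Bounds at the two ends of an interval $T'\ldots T''$ control the whole interval.
Indeed, $\varphi$ is convex in $b$ and lies below its chord.
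Since ${\rm d}^2L/{\rm d}b^2=L_2/b^2$, the function $L$ lies below its own chord by at most $L_2(T''/T'-1)^2/8$.
Thus, for $T'\le T\le T''$,
\begin{eqnarray}
\label{34}
\varphi(T,h)-\varphi(T,0)&\le&\max_{T',\,T''}\left(\ln\lambda-L\right)
\nonumber\\
&&+\frac{L_2}{8}\left(\frac{T''}{T'}-1\right)^2 .
\end{eqnarray}
Inserting Tables~\ref{tab3} and \ref{tab4} into Eqs.~(\ref{17}) and (\ref{34}), we find
\begin{equation}
\label{35}
\begin{array}{ll}
40\ldots50~{\rm K}: & m_\infty\ge0.6762-0.0028>0.67,\\
 & m_\infty\le0.8293+0.0028<0.84,\\
50\ldots60~{\rm K}: & m_\infty\ge0.6142-0.0021>0.61,\\
100\ldots120~{\rm K}: & m_\infty\le0.5335+0.0069<0.55 .
\end{array}
\end{equation}

For $T\ge120$~K we divide each weight by $(K^{(3)})^N$.
Since $W\ge0$, the ratio decreases with $T$, apart from the brackets of Eq.~(\ref{a1}), which change $\varphi$ by less than $10^{-6}$.
Moreover, $\varphi(T,0)\ge\ln K^{(3)}$.
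At 120~K, $K^{(3)}>75.23$, so $m_\infty\le\ln(128/75.23)+10^{-5}<0.54$ for all $T\ge120$~K.
Together with Table~\ref{tab1}, this proves Eq.~(\ref{08}).

For finite $N$ we use $Nm_N\ge\ln Z_N|_{h=0}-\ln Z_N|_{h=-1}$ and Eq.~(\ref{11}).
For ammonia, replacing a terminal isolated 1 by 2 does not lower $W$, because $c_2/c_1>(9/8)^3$.
At $h=0$ we may therefore take $C=4\sqrt2e^{2\zeta(2)b}$.
On $40\ldots50$~K one has $\ln C<13.483$ and $\varphi(T,-1)+c_2-\ln K_1<4.495$, whence
\begin{equation}
\label{36}
m_N>0.67-18/N .
\end{equation}
This completes the proof of result 3).

The transverse moment behaves in the opposite way.
The inequality $m_\infty>0.67$ implies $\rho_2>0.291+\rho_3$.
Hence $|\mu_\perp|/\mu=\sum_x\rho_x\sin\alpha_x<0.69$ on $40\ldots50$~K, compared with $0.829$ at $T=0$ and $0.985$ at $T=\infty$.

\subsection{Dipole reversals}
\label{sec45}

In the model of Refs.~\cite{Water,Ammonia} all axial components have the same sign by construction.
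The alignment with the axis does not depend on this assumption.
Let every free molecule and every hydrogen-bonded chain carry an additional sign $\pm1$, which multiplies its axial components in ${\cal A}$.
The field $h$ still couples to $\sum_xc_xN_x$, so $m_N$ is now the mean modulus of the axial component.

Keeping only the configurations with all signs positive shows that Eq.~(\ref{32}) remains valid.
For the upper bound, a reversal never increases the attraction of a pair, and it lowers that of an antiparallel contact $xy$ by $2A_{xy}$.
Summation over the signs thus gives an overall factor 2 and at most a factor $e_{xy}=1+e^{-2bA_{xy}}$ for each contact other than 11.
The test (\ref{30}) applies after the substitutions
\begin{eqnarray}
\label{37}
&&X_2\to X_2e_{22},\quad X_3\to X_3e_{33},\quad Y\to Y\frac{e_{12}^2}{e_{22}},
\nonumber\\
&&\omega\to\omega\frac{e_{23}^2}{e_{22}e_{33}},\quad
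\chi\to\chi\frac{e_{13}e_{22}}{e_{12}e_{23}} .
\end{eqnarray}
We use the last two rows of Table~\ref{tab3} and apply Eq.~(\ref{34}) to the convex function $\limsup N^{-1}\ln Z_N$.
This gives $\liminf m_N>0.66$ at 40~K and $\liminf m_N>0.58$ throughout $40\ldots50$~K.
Equation~(\ref{16}) still holds and the signs add at most a factor $2^N$ to the number of states, so $m_N\to c_1$ as $T\to0$, as before.

\section{Discussion and summary}
\label{sec4a}

The orientational quasiorder predicted in Ref.~\cite{Ammonia} is not an effect of small system size.
Within the lattice model it occurs for every $N\ge3$, for both sets of ammonia charges and for water.
The mechanism is general.
A molecule released from a hydrogen-bonded chain always has a lower interaction energy in the state 2 than in the state 3, so the first effect of heating is to turn dipoles toward the axis.
For the infinite ammonia chain the axial moment exceeds its ground-state value by more than 19\% at $40\ldots50$~K, which is the range singled out by the MD simulations of Ref.~\cite{Ammonia}.

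Our approach also accounts for the drift of the upper boundary $T_2$ reported there.
That boundary was defined by $p_2=p_0$, where $p_0$ is the probability of having no hydrogen bonds and $p_2$ is the probability that the longest chain is a dimer.
Take a word without 1's and replace any of its $N-1$ adjacent pairs by 11.
No distance increases, so the weight is multiplied by at least $K_2e^{-8\zeta(3)b}/K_*^2$.
Each resulting word arises four times.
Hence $p_2/p_0$ grows at least linearly with $N$, uniformly on any closed interval of positive finite temperatures, and $T_2$ so defined has no finite positive limit.
A definition through the dipole moment does survive: by Eq.~(\ref{08}) and continuity, $m_\infty$ returns to $\cos\alpha_1$ between 60 and 100~K and stays below it from 100~K on.

Several questions remain open.
Our bounds do not locate this return point more precisely, nor do they show that the maximum of $m_\infty(T)$ is unique.
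We have excluded a latent heat and a jump of the dipole moment, but not singularities of higher order.
Finally, all statements concern the lattice model, whose accuracy for ammonia in a real CNT has to be judged by experiment.

\appendix
\section*{Appendix~A: Rotational and staggered sums}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Poisson summation in Eq.~(\ref{03}) gives
\begin{eqnarray}
\label{a1}
&&K_n=\sqrt{\pi n\tau}\Big[1+2\sum_{k\ge1}e^{-\pi^2k^2n\tau}\Big],
\\
&&\frac{K^{(3)}}{\sqrt{\pi\tau^3}e^{1/(4\tau)}}=\Big[1+2\sum_{k\ge1}(-1)^{k}(1-2\pi^2k^2\tau)e^{-\pi^2k^2\tau}\Big].
\nonumber
\end{eqnarray}
For $\tau\ge2$ both brackets lie between 1 and $1+10^{-6}$.
They can thus be dropped in the lower bounds, and they are far too close to 1 to affect the tests in Table~\ref{tab3}.
For $\tau\le2$, $\kappa\le K^{(3)}|_{\tau=2}<6$.

At any $\tau$, $K_n\ge1$ and $K_n/\sqrt n$ decreases with $n$.
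It follows that $K_n\le\sqrt nK_1\le(2K_1)^n$ and $K_{n'+n''}\le\sqrt2K_{\max(n',n'')}\le\sqrt2K_{n'}K_{n''}$.

Next, $t_{n+1}-t_n=\sum_{r\le n}(-1)^{r+1}/r^3$ lies in $[7/8,1]$.
Its difference from $\eta=3\zeta(3)/4$ alternates in sign and, by convexity of $1/r^3$, decreases in modulus.
Thus $t_n-n\eta$ oscillates with decreasing amplitude.
For $n=2,3,4$ it equals approximately $-0.80309$, $-0.82963$, and $-0.81913$, and all later values lie between the last two.
This gives the bounds used in Sec.~\ref{sec42}.

It also gives $t_{n'}+t_{n''}\le t_{n'+n''}$ for $n',n''\ge2$.
If $N_1>0$, then $\sum t_n\le t_{N_1}\le t_N-7(N-N_1)/8$.
If $N_1=0$, then $\sum t_n=0\le t_N-7(N-1)/8$.
This is the bound used in Eq.~(\ref{16}).

\section*{Appendix~B: Absence of a first-order transition}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Uniqueness of the equilibrium state under inequalities of the type (\ref{09}) and (\ref{10}) is known in ergodic theory~\cite{Feng2011}.
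We give a direct proof of differentiability, which is a version of Landau's domain-wall argument.

Fix a point $(b,h_1,h_2,h_3)$ and one of these four variables.
Let $Q$ be the conjugate extensive quantity, i.e., $N_x$ or minus the total energy in units of $k_{\rm B}T_{\rm dip}$.
Suppose that the one-sided derivatives of $\varphi$ satisfy $\varphi'_-<\varphi'_+$.
Shift the variable by $t/N$, $t>0$, and use Eq.~(\ref{11}), whose constants are locally bounded.
There is $C_0$, independent of $t$, such that all limit points of
\begin{equation}
\label{b1}
\big\langle e^{t(Q/N-\varphi'_+)}\big\rangle,\qquad N\to\infty,
\end{equation}
lie in $[1/C_0,C_0]$.
The same holds for $t<0$ with $\varphi'_-$.

The laws of $Q/N$ are therefore tight, and their exponential moments converge along any weakly convergent subsequence.
Let $t\to\infty$ for such a limit law.
The upper bound shows that it has no mass above $\varphi'_+$.
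The lower bound then shows that it has an atom of mass at least $1/C_0$ at $\varphi'_+$.
Arguing likewise for $\varphi'_-$, we get for every $\epsilon>0$
\begin{equation}
\label{b2}
\liminf_{N\to\infty}P\left(|Q/N-\varphi'_\pm|<\epsilon\right)\ge1/C_0 .
\end{equation}

Now fix an integer $M$ and take $\epsilon<(\varphi'_+-\varphi'_-)/(3M)$.
For $k=1,\ldots,M-1$, join a piece of length $\lfloor kN/M\rfloor$ of the type $+$ in Eq.~(\ref{b2}), one molecule in the state 2 on its lowest rotational level, and a piece of the type $-$ filling the remaining sites.
Under this operation $Q$ is additive up to a bounded term.
Hence $Q/N$ is within $\epsilon+o(1)$ of $\varphi'_-+k(\varphi'_+-\varphi'_-)/M$, and for large $N$ the $M-1$ resulting sets of states are disjoint.

All interactions created by the joining are attractive.
By Eqs.~(\ref{11}) and (\ref{b2}), each set has for large $N$ a probability bounded below by a positive constant independent of $k$ and $M$.
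For large $M$ this is a contradiction.
Thus all partial derivatives of $\varphi$ exist everywhere, and a convex function with this property is continuously differentiable.

\section*{Appendix~C: Three-site energies}

Table~\ref{tab5} contains the values of Eq.~(\ref{24}).
The triples 212, 213, and 313 are forbidden.
Comparison with Table~\ref{tab6} verifies Eq.~(\ref{25}) entry by entry.

\begin{table}[h]
\caption{$U^-_{xyz}$ rounded down and $U^+_{xyz}$ rounded up.}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$xyz$ & $U^-$ & $U^+$ & $xyz$ & $U^-$ & $U^+$\\
\hline
111 & 0.1239 & 0.1264 & 323 & $-0.0397$ & 0.0046\\
112 & 0.1729 & 0.1792 & 131 & 0.0726 & 0.0739\\
113 & $-0.0007$ & 0.0353 & 132 & 0.1040 & 0.1080\\
121 & 0.0933 & 0.0951 & 133 & $-0.0031$ & 0.0228\\
122 & 0.1321 & 0.1370 & 232 & 0.1401 & 0.1457\\
123 & $-0.0023$ & 0.0280 & 233 & 0.0165 & 0.0410\\
222 & 0.1769 & 0.1837 & 333 & $-0.0350$ & 0.0037\\
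223 & 0.0210 & 0.0494 & & & \\
\hline
\end{tabular}
\label{tab5}
\end{table}

\begin{table}[h]
\caption{The numbers $u^\pm_y(x)$ in Eq.~(\ref{25}).}
\begin{tabular}{|c|c|c|c||c|c|c|}
\hline
$y$ & $u^-_y(1)$ & $u^-_y(2)$ & $u^-_y(3)$ & $u^+_y(1)$ & $u^+_y(2)$ & $u^+_y(3)$\\
\hline
1 & 0.0619 & 0.1110 & $-0.0626$ & 0.0632 & 0.1160 & $-0.0279$\\
2 & 0.0437 & 0.0884 & $-0.0674$ & 0.0476 & 0.0919 & 0.0023\\
3 & 0.0340 & 0.0700 & $-0.0535$ & 0.0370 & 0.0729 & 0.0019\\
\hline
\end{tabular}
\label{tab6}
\end{table}

\end{document}
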